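\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Higgs boson compositeness:\\
optimal lower bounds on $e^+e^-\to Z_L,W_L+anything$\\[1mm]
from two-body cross sections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\begin{center}
{\bf Abstract}
\end{center}

We consider a Higgs doublet with an arbitrary internal structure and ask what its form factors imply for inclusive $Z_L$, $W_L$ and $H$ production. We show that these form factors fix all but three azimuthal harmonics of the amplitude for emitting an additional gauge boson. This gives explicit lower bounds on the distributions $d\sigma/dx\,d\cos\theta$, as integrals of the $e^+e^-\to Z_LH$ and $e^+e^-\to W_L^+W_L^-$ cross sections at lower energies. The bounds hold to all orders in the Higgs sector interactions, at lowest order in the gauge couplings and well above the electroweak masses. We then prove that they are the best ones which follow from these data and from Lorentz and gauge invariance, and we give the optimal bounds when only $ZH$ production is known. We finally show that, at this order, no form factor can make the inclusive distributions decrease faster than $1/s$.

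\section{INTRODUCTION}

A composite Higgs doublet \cite{Hcomp} should have form factors, and by Goldstone equivalence \cite{ET} these should also govern the production of $Z_L$ and $W_L$. Renard \cite{Renard} proposed to measure such a form factor in $e^+e^-\to ZH$ and to use it for predicting $e^+e^-\to Z_L,W_L+anything$. His inclusive distributions were obtained by inserting one test function at the $H$ and Goldstone vertices of selected standard model (SM) diagrams, and were presented as illustrations. The obstacle to a true prediction is that three-body amplitudes contain a matrix element of two currents. The form factors do not determine it, and it can interfere destructively with the known terms.

Form factors in $ZH$ production have been studied in refs.\cite{FF}. Diboson and triboson production at lepton colliders has been analyzed with effective operators, which apply below the compositeness scale \cite{BFW,rad}. At higher energies, resonances produced together with a gauge boson \cite{res} and multiboson final states \cite{splash} have been computed in specific models. The same two-current obstacle occurs in $e^+e^-\to\pi^+\pi^-\gamma$ \cite{CE}, where it has been proposed to fit the unknown functions to fully differential data \cite{HJGJ}. We know of no earlier bound on the inclusive distributions which is independent of this matrix element.

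In this paper we obtain the optimal such bound, for any ratio of the collision energy to the compositeness scale. We use the observation behind the Treiman--Yang test \cite{TY}, that the exchange of one particle produces only a limited set of azimuthal harmonics. All the unknown terms come from annihilation into a single gauge boson, and so occupy three harmonics around the detected particle. We compute the infinitely many others and sum their contributions in closed form.

Section 2 specifies the assumptions and the two-body input. The three-body amplitude is analyzed in Section 3. The bound for $Z_L$ and the proof of its optimality are given in Section 4, and the $W_L$ case is treated in Section 5. Section 6 contains the high energy behaviour and an example, and Section 7 the conclusions.

\section{THE $e^+e^-\to ZH$ AND $e^+e^-\to W_L^+W_L^-$\\ PROCESSES AS INPUT}

We make three assumptions.
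\begin{enumerate}
\item[(A)] The Higgs sector is any Lorentz invariant theory with $SU(2)\times U(1)$ symmetry containing a light doublet $\phi=(\phi^+,\phi^0)$. It may include the top quark and any new states. Its interactions are kept to all orders.
\item[(B)] The electron is elementary and couples to this sector only through the gauge fields. Each final state is treated at its lowest order in $g,g'$.
\item[(C)] The kinematical invariants are large compared with the electroweak masses, and symmetry breaking corrections are neglected. Then $W_L^\pm$, $Z_L$ and $H$ can be replaced by the components of $\phi$ \cite{ET}.
\end{enumerate}

The label $h=L,R$ denotes the electron helicity, the positron having the opposite one. Unpolarized cross sections are one quarter of the sum over $h$. For a particle $P$ with energy $x\sqrt s/2$, at an angle $\theta$ from the electron beam, we write
\bq
D_h(P)={d\sigma_h(e^+e^-\to P+anything)\over dx\,d\cos\theta},\qquad 0<x<1,\quad 0<\theta<\pi ,
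\eq
each $P$ in the event being counted. Hypercharge conservation forbids an interference between $\phi^0$ and $\bar\phi^0$ with the same recoil state, so that
\bq
D_h(Z_L)=D_h(H)={1\over2}\left[D_h(\phi^0)+D_h(\bar\phi^0)\right]. \label{ZH}
\eq

The conserved isospin and hypercharge currents define two complex form factors,
\bq
\begin{split}
\ab{\phi_i(p_4)\bar\phi_j(p_5)|j^A_\mu|0}&=F_W(s')\,T^A_{ij}\,J_\mu ,\\
\ab{\phi_i(p_4)\bar\phi_j(p_5)|j^Y_\mu|0}&=F_B(s')\,\tfrac12\delta_{ij}\,J_\mu ,
\end{split}
\eq
with $J=p_4-p_5$ and $s'=(p_4+p_5)^2$. Ref.\cite{Renard} corresponds to $F_W=F_B=F_H$. If $t^A$ and $Y$ are the lepton generators, the two-body amplitudes are, up to a phase, $\sin\theta$ times the elements of the lepton isospin matrix
\bq
G_{ij}=g^2F_W\,t^AT^A_{ij}+\tfrac12 g'^2F_B\,Y\delta_{ij}.
\eq
With $f_W=g^2F_W/4$ and $f_B=g'^2F_B/4$ these elements are
\bq
\begin{array}{ll}
e^-_Le^+\to\phi^0\bar\phi^0:\ \ f_W-f_B, &\quad e^-_Re^+\to\phi^0\bar\phi^0,\ \phi^+\phi^-:\ \ -2f_B,\\[1mm]
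e^-_Le^+\to\phi^+\phi^-:\ \ -f_W-f_B, &\quad \nu e^+\to\phi^+\bar\phi^0,\ \ e^-\bar\nu\to\phi^0\phi^-:\ \ 2f_W .
\end{array} \label{G}
\eq
This is the isospin pattern of ref.\cite{BFW}, with form factors in place of operator coefficients. Each cross section equals $|G|^2/(24\pi s')$.

We call $\sigma^{ZH}_h$ and $\sigma^{WW}_h$ the cross sections for $Z_LH$ and $W^+_LW^-_L$, and $\sigma^C$ the charged current one. The last is fixed by $e^+e^-$ data, since (\ref{G}) gives
\bq
\sigma^C=2\sigma_L^{ZH}+2\sigma_L^{WW}-\sigma_R^{ZH},\qquad \sigma_R^{WW}=\sigma_R^{ZH}. \label{sC}
\eq
Writing $2f_W=2(f_W-f_B)+2f_B$ and $f_W+f_B=(f_W-f_B)+2f_B$, one also has
\bq
\sigma^C\geq\left(2\sqrt{\sigma_L^{ZH}}-\sqrt{\sigma_R^{ZH}}\right)^2,\qquad
\sigma_L^{WW}\geq\left(\sqrt{\sigma_L^{ZH}}-\sqrt{\sigma_R^{ZH}}\right)^2 . \label{ZHonly}
\eq
Both become equalities when $f_W-f_B$ and $f_B$ have opposite phases.

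\section{THE PART OF THE THREE-BODY AMPLITUDE FIXED BY THE FORM FACTORS}

We now study $e^-(p_1)e^+(p_2)\to V(p_3)+\phi_i\bar\phi_j$, where $V$ is a photon or a transverse $Z$ or $W$. We call $p_4$ the momentum of the detected scalar. Detecting the antiparticle only changes the sign of $J$.

We set $s'=xus$, with $0<u<1$, and use units $s=1$ until eq.(\ref{master}). In the center of mass frame we take the polar axis along $p_4$ and keep the final momenta in a fixed plane. The electron direction then has polar angles $(\theta,\psi)$, and the massless phase space gives
\bq
{d\sigma\over dx\,d\cos\theta}={x\over512\pi^3}\int du\int_0^{2\pi}{d\psi\over2\pi}\,|{\cal M}|^2 . \label{PS}
\eq
We use the notations
\bq
\begin{gathered}
a=\cos{\theta\over2},\quad b=\sin{\theta\over2},\quad \tau={b\over a},\quad z=e^{i\psi},\\
\bar u=1-u,\quad y=\sqrt{1-x},\quad \rho=y\sqrt{u/\bar u}.
\end{gathered}
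\eq
The momenta are represented by the spinors
\bq
\begin{gathered}
|1\rangle=(a,\,bz),\qquad |2\rangle=(-b/z,\,a),\\
|3\rangle=(y\sqrt u,\,\sqrt{\bar u}),\qquad |4\rangle=(\sqrt x,\,0),\qquad |5\rangle=(-y\sqrt{\bar u},\,\sqrt u),
\end{gathered}
\eq
with $\ab{ij}=i^1j^2-i^2j^1$, $[ij]=-\ab{ij}^*$ and $\slashed p=|p\rangle[p|+|p]\langle p|$, see ref.\cite{Dixon}. The initial and the final sums of $|i\rangle|i\rangle^\dagger$ both equal the unit matrix, which expresses momentum conservation.

At third order in $g,g'$ the lepton line carries one or two gauge vertices. The diagrams with one vertex add up to
\bq
{\cal M}_{ann}=[2|\slashed X|1\rangle . \label{ann}
\eq
They include the triple gauge vertex and the whole two-current matrix element. We choose the polarization vector $\epsilon$ of $V$ with reference momentum $p_4$, so that $X$ does not depend on the beam direction. Then (\ref{ann}) is a linear combination of $a^2$, $abz$ and $b^2z^2$. Whatever the dynamics, \emph{it contains only the harmonics $z^0,z^1,z^2$}.

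With two vertices, one emits $V$ and the other produces the scalar pair through a single current. These lepton exchange diagrams are known:
\bq
{\cal M}_{ex}={1\over s'}\,[2|\left\{C_1{\slashed J(\slashed p_1-\slashed p_3)\slashed\epsilon\over(p_1-p_3)^2}
+C_2{\slashed\epsilon(\slashed p_3-\slashed p_2)\slashed J\over(p_2-p_3)^2}\right\}|1\rangle . \label{ex}
\eq
Here $C_1=\ab{e|G_{ij}(s')\,t_V|e}$ and $C_2=\ab{e|t_V\,G_{ij}(s')|e}$, where $t_V$ is the lepton generator for the emission of $V$, coupling included.

For positive helicity, $\slashed\epsilon=\sqrt2\,(|3]\langle4|+|4\rangle[3|)/\ab{43}$, and we get
\bq
\begin{split}
{\cal M}_{ex}&={\sqrt2\over s'\ab{43}}\left[C_1{\ab{41}N\over\ab{13}}+C_2{\ab{43}N'-\ab{42}N\over\ab{23}}\right]\\
&={\sqrt2\,z\over xu\bar u}\left[C_1{\tau N\over1-\rho\tau z}+C_2{aN-\sqrt{\bar u}\,N'\over b\,(1+\rho z/\tau)}\right],
\end{split} \label{explicit}
\eq
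where
\bq
\begin{split}
N&=[2|\slashed J|1\rangle=y\sqrt{u\bar u}\,(b^2z^2-a^2)+(2x+2u-xu-1)\,abz ,\\
N'&=[3|\slashed J|1\rangle=(2x-1)\sqrt{\bar u}\,bz-y\sqrt u\,a .
\end{split}
\eq
Each term of (\ref{explicit}) is a cubic polynomial in $z$ divided by a linear one, hence a simple pole plus a quadratic polynomial. At the two poles,
\bq
N\big|_{z=1/(\rho\tau)}={2xa^2\over\rho},\qquad
\left(aN-\sqrt{\bar u}\,N'\right)\big|_{z=-\tau/\rho}=-2x(u-b^2){b\tau\over\rho}.
\eq
Since $u\bar u\rho^2=(1-x)u^2$, the \emph{complete} amplitude has the form
\bq
{\cal M}^+={2\sqrt2\over(1-x)u^2}\left[{C_1a^2\over1-\rho\tau z}+{C_2\tau^2(u-b^2)\over1+\rho z/\tau}\right]+c_0+c_1z+c_2z^2 . \label{poles}
\eq
All the dependence on the unknown dynamics is in $c_0,c_1,c_2$.

For negative helicity, we reverse the spinor chains in (\ref{ann}) and (\ref{ex}) and conjugate the kinematical factors. Up to a common phase this gives the positive helicity expressions with $p_1\leftrightarrow p_2$ and $C_1\leftrightarrow C_2$. The contribution to (\ref{PS}) therefore follows from that of (\ref{poles}) by $a\leftrightarrow b$ and $C_1\leftrightarrow C_2$. Changing the lepton chirality conjugates the kinematical factors and reverses the helicity of $V$. The Fourier coefficients of the two pole terms are real, so the helicity sum below is the same for both chiralities.

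We next remove the harmonics $z^0,z^1,z^2$. For real $\lambda$, what remains of $1/(1-\lambda z)$ is
\bq
\sum_{n\geq3}(\lambda z)^n\quad\mbox{if }|\lambda|<1,\qquad\qquad
-\sum_{n\geq1}(\lambda z)^{-n}\quad\mbox{if }|\lambda|>1 .
\eq
Its mean square over $\psi$ is $S(\lambda^2)$. The scalar product of the remainders for $\lambda=\rho\tau$ and $\lambda=-\rho/\tau$ is $-S'$. Summing the geometric series gives
\bq
S(\xi)=\begin{cases}\dfrac{\xi^3}{1-\xi}&\xi<1\\[3mm] \dfrac1{\xi-1}&\xi>1\end{cases}
\qquad\quad
S'={1\over1+\rho^2}\times\begin{cases}\rho^6&\rho<\min(\tau,1/\tau)\\ 1&\rho>\max(\tau,1/\tau)\\ 0&\mbox{otherwise.}\end{cases}
\eq
Different harmonics do not interfere in (\ref{PS}). Adding the two helicities and restoring $s$, we obtain for each channel
\bq
{d\sigma\over dx\,d\cos\theta}\geq{x\over64\pi^3s(1-x)^2}\int_U{du\over u^4}
\left[|C_1|^2K_1+|C_2|^2K_2+2\,{\rm Re}(C_1C_2^*)K_{12}\right], \label{master}
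\eq
with
\bq
\begin{split}
K_1&=\left[a^4+\tau^{-4}(u-a^2)^2\right]S(\rho^2\tau^2),\\
K_2&=\left[b^4+\tau^{4}(u-b^2)^2\right]S(\rho^2/\tau^2),\\
K_{12}&=(a^4+b^4-u)\,S' .
\end{split} \label{K}
\eq
The bracket in (\ref{master}) is a squared norm. In particular $K_1$, $K_2$ and
\bq
K_0\equiv K_1+K_2+2K_{12}
\eq
are non-negative. Inside $U$, the only thing we have dropped is the sum of the squared moduli of the three harmonics $z^0,z^1,z^2$.

The domain $U$ is any finite union of closed intervals on which (C) holds. It must avoid $u=0$, $u=1$ and the points
\bq
u_1={a^2\over1-xb^2},\qquad u_2={b^2\over1-xa^2},
\eq
where $V$ can be parallel to a beam. The windows removed around $u_{1,2}$ need only be wide compared with $m/\sqrt s$, where $m=m_e$ for a photon and $m=m_{W,Z}$ otherwise, and they can be chosen separately for each $V$. As a check, the bracket in $K_1$ equals $a^4(1+r^2)$ at $u=u_1$, with $r=s'/s$. The pole of $S$ there reproduces the usual $(1+r^2)/(1-r)$ spectrum of collinear initial state radiation.

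\section{THE PROCESS $e^+e^-\to Z_L+anything$}

For $V=\gamma,Z_T$ one has $C_1=C_2=q_VG$, where $q_V$ is the electron coupling and $G$ is the neutral current element in (\ref{G}). The couplings satisfy $q_\gamma^2+q_Z^2=4\pi\alpha\,\kappa_h$, with
\bq
\kappa_L={1\over4s_W^2c_W^2},\qquad \kappa_R={1\over c_W^2}.
\eq
A charged $V$ can be emitted by the lepton line only for $h=L$, with coupling $g/\sqrt2$. There are two channels, both due to neutrino exchange:
\bq
\begin{split}
W_T^-\phi^+\bar\phi^0:&\quad C_1=\sqrt2\,gf_W,\quad C_2=0,\\
W_T^+\phi^0\phi^-:&\quad C_1=0,\quad C_2=\sqrt2\,gf_W .
\end{split} \label{charged}
\eq
Any other final state adds a non-negative amount to $D_h$. We insert these values in (\ref{master}), average over $\phi^0$ and $\bar\phi^0$ as in (\ref{ZH}), and use $|G|^2=24\pi xus\,\sigma$. This gives our main result,
\bq
\boxed{\;D_h(Z_L)\geq{3\alpha\over2\pi}{x^2\over(1-x)^2}\int_U{du\over u^3}
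\left[\kappa_h\,\sigma_h^{ZH}K_0+{\delta_{hL}\over4s_W^2}\,\sigma^C(K_1+K_2)\right]\;} \label{mainZ}
\eq
where the cross sections are taken at $s'=xus$ and $\sigma^C$ is given by (\ref{sC}).

For right-handed electrons, only the $ZH$ cross section enters. The same is true for left-handed ones under the hypothesis $F_W=F_B$ of ref.\cite{Renard}, because $\sigma^C/\sigma_L^{ZH}$ then has its SM value. In the general case, (\ref{ZHonly}) turns (\ref{mainZ}) into a bound which uses $ZH$ data alone. By (\ref{ZH}) all this applies also to $e^+e^-\to H+anything$, where no final polarization analysis is needed.

We now show that (\ref{mainZ}) is optimal in the following sense. Call an amplitude \emph{admissible} if it has the form ${\cal M}_{ex}+[2|\slashed X|1\rangle$, is covariant under the Lorentz group and $SU(2)\times U(1)$, and is gauge invariant. \emph{For given $F_W,F_B,h,s,x,\theta$, the infimum over admissible amplitudes of the three-body contribution from $u\in U$ equals the right-hand side of (\ref{mainZ}).}

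Admissible amplitudes exist for any form factors. Indeed, the replacement $\epsilon\to p_3$ turns (\ref{ex}) into $(C_2-C_1)N/s'$, which is of the type (\ref{ann}). Hence (\ref{ex}) evaluated with $\epsilon-p_3(\epsilon\cdot p_4)/(p_3\cdot p_4)$ is admissible.

Starting from any admissible amplitude, we add to $X$ the term
\bq
\Delta X^\lambda=\sum_\pm\sum_{k=1}^3 d_{\pm k}\;n_k^\lambda\;V^\pm_{\mu\nu}\,p_4^\mu p_5^\nu .
\eq
Here $V^\pm_{\mu\nu}$ are the self-dual and anti-self-dual parts of $p_{3\mu}\epsilon_\nu-p_{3\nu}\epsilon_\mu$. The $n_k$ are the components orthogonal to $p_1+p_2$ of $p_4$, of $p_5$ and of $\varepsilon^{\lambda\mu\nu\sigma}p_{3\mu}p_{4\nu}p_{5\sigma}$. The $d_{\pm k}$ are isospin covariant functions of the two Dalitz variables, complex like the form factors, and vanishing near the boundary of the Dalitz plot. This term is conserved and vanishes for $\epsilon\to p_3$. It therefore changes neither the Ward identities nor the soft and collinear limits.

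Inside the Dalitz plot the $n_k$ form a basis of three-space. Each factor $V^\pm_{\mu\nu}p_4^\mu p_5^\nu$ selects one helicity of $V$ and does not vanish, being proportional to $[34]\ab{45}[53]$ or to its conjugate. Thus $[2|\Delta\slashed X|1\rangle$ is an arbitrary quadratic polynomial in $z$, separately for each helicity and each $u\in U$.

The harmonics $z^0,z^1,z^2$ of the initial amplitude are covariant isospin tensors, since the projection acts only on $\psi$. For a given $h$, $B$ and $W$ exchange supply all the isospin structures of the lepton pair. The $d_{\pm k}$ can therefore be chosen to cancel these harmonics in all channels at once.

For $Z_L$ this must be done on two lines of the Dalitz plot, where either $\phi^0$ or $\bar\phi^0$ has energy fraction $x$. These lines meet in at most one point, and a neighbourhood of that point can be made to contribute as little as we wish. This proves the statement.

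Adding a further polynomial produces any larger value, so these data and symmetries give no upper bound. Finally, choosing the phases which saturate (\ref{ZHonly}) shows that the version using only $ZH$ data is optimal as well.

\section{THE PROCESS $e^+e^-\to W_L+anything$}

When the detected particle is $\phi^\pm$, the neutral emissions involve $\sigma_h^{WW}$, and only one of the channels (\ref{charged}) contributes. Eq.(\ref{master}) gives
\bq
\boxed{\;D_h(W_L^\pm)\geq{3\alpha\over2\pi}{x^2\over(1-x)^2}\int_U{du\over u^3}
\left[\kappa_h\,\sigma_h^{WW}K_0+{\delta_{hL}\over2s_W^2}\,\sigma^C K_{1,2}\right]\;} \label{mainW}
\eq
with $K_1$ for $W_L^+$ and $K_2$ for $W_L^-$. The proof of optimality is the same, with a single line in the Dalitz plot. For $h=R$ the bounds on $W_L^+$, $W_L^-$ and $Z_L$ coincide. For $h=L$ the two inequalities (\ref{ZHonly}) are saturated together, so inserting them gives the optimal bound from $ZH$ data alone.

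The distributions can lie far above these bounds if the Higgs sector produces several particles directly, as in the new-particle and parton-like examples of ref.\cite{Renard}. This order $\alpha^2$ contribution is constrained by an isospin inequality of the kind known for hadrons \cite{iso}. Call it $D^Z_h$ for $Z_L$, and $D^W_h$ for the average of $W_L^+$ and $W_L^-$. Then $D_R^W=D_R^Z$ and, at each $x$,
\bq
\left|\sqrt{D_L^W(\theta)}-\sqrt{D_L^Z(\theta)}\right|\leq\sqrt{D_R^Z(\pi-\theta)}\leq\sqrt{D_L^W(\theta)}+\sqrt{D_L^Z(\theta)} . \label{tri}
\eq

To see this, note that the $L$ and $R$ beams couple to $-(g^2j^3+g'^2j^Y)/2$ and to $-g'^2j^Y$ respectively. Contract $(g^2j^3\pm g'^2j^Y)/2$ with the left-handed lepton current. Regard the resulting amplitudes for $\phi^0$ or $\bar\phi^0$ as vectors $A_\pm$ in the space of recoil states, normalized so that $\|A_+\|^2=D_L^Z(\theta)$.

An isospin rotation by $\pi$ exchanges neutral and charged scalars, reverses $j^3$ and preserves $j^Y$. It gives $\|A_-\|^2=D_L^W(\theta)$, and also $D_R^W=D_R^Z$. The left-handed lepton current equals, up to a phase, the right-handed one for the opposite beam direction. Hence $\|A_+-A_-\|^2=D_R^Z(\pi-\theta)$, and (\ref{tri}) is the triangle inequality.

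\section{HIGH ENERGY BEHAVIOUR AND AN EXAMPLE}

A weaker but simpler bound follows by keeping only $u<\min(u_1,u_2)$ and only the harmonic $z^3$ of (\ref{poles}). The bracket in (\ref{master}) is then at least
\bq
\rho^6\left\{\left|C_1{b^3\over a}+C_2{b^2-u\over\tau}\right|^2+\left|C_2{a^3\over b}+C_1\tau(a^2-u)\right|^2\right\},
\eq
where $\rho^6=(1-x)^3u^3/\bar u^3$.

For $C_1=C_2=1$ the braces equal $(\tau^2+\tau^{-2})(1+u^2)-4u$, which is at least $(\tau^2+\tau^{-2})\bar u^3$. For $C_1=1$, $C_2=0$ they equal $\tau^2[b^4+(a^2-u)^2]$. With $\eta=a^4+b^4$,
\bq
b^4+(a^2-u)^2-\eta\bar u^3=u\left[\eta u^2+(1-3\eta)u+3\eta-2a^2\right].
\eq
This is non-negative, because the quadratic has discriminant
\bq
-\tfrac14(1-\cos\theta)^2(3-2\cos\theta+3\cos^2\theta)\leq0 .
\eq
The case $C_1=0$ follows by $a\leftrightarrow b$. Therefore $K_i\geq(1-x)^3u^3k_i$, with
\bq
k_0={2(1+\cos^2\theta)\over\sin^2\theta},\qquad k_{1,2}={1+\cos^2\theta\over2}\,\tau^{\pm2},
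\eq
and the ratio of the two sides tends to one as $u\to0$.

Take $s_0\gg m_Z^2$ and any $s_1>s_0$ below $xs\min(u_1,u_2)$ and outside the collinear windows. Then
\bq
D_h(Z_L)\geq{3\alpha\over2\pi}\,{x(1-x)\over s}\int_{s_0}^{s_1}ds'
\left[\kappa_hk_0\,\sigma_h^{ZH}+{\delta_{hL}\over4s_W^2}(k_1+k_2)\,\sigma^C\right]. \label{simple}
\eq
The same replacement applies to (\ref{mainW}).

The right-hand side of (\ref{simple}) has the form of transverse boson pair production followed by the collinear splitting $V_T\to\phi\bar\phi$ \cite{CHT}. This provides a second check. Such a form is usually an approximation for $s'\ll s$. Here it is a lower bound at finite $s$, with all interference taken into account.

The integral cannot decrease as $s$ grows. Provided the two-body cross sections do not vanish identically, $sD_h$ therefore stays above a positive constant at fixed $x$ and $\theta$, however fast the form factors fall.

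As an example we take the test function of ref.\cite{Renard},
\bq
F_W=F_B=F_H(s')={(m_Z+m_H)^2+M^2\over s'+M^2}.
\eq
For unpolarized beams at $\theta=\pi/2$, eq.(\ref{simple}) becomes
\bq
D(Z_L)\geq{\alpha^3x(1-x)\over64\,s_W^6\,s}\left[1+\tfrac12(1+t_W^2)(1-t_W^2)^2+8t_W^6\right]I , \label{example}
\eq
where $t_W=s_W/c_W$ and
\bq
I=\int_{s_0}^{s_1}{ds'\over s'}|F_H|^2=\left(1+{(m_Z+m_H)^2\over M^2}\right)^2
\left[\ln{s'\over s'+M^2}+{M^2\over s'+M^2}\right]_{s_0}^{s_1}.
\eq
We use $\alpha=1/128$, $s_W^2=0.23$, $\sqrt s=4$ TeV, $x=1/2$, $\sqrt{s_0}=0.5$ TeV and $\sqrt{s_1}=2$ TeV. These formulas then give:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$M$ & $|F_H(s)|^2$ & $d\sigma^{ZH}/d\cos\theta$ & $I$ & bound on $D(Z_L)$\\ \hline
$\infty$ & 1 & 585 ab & 2.77 & 16 ab\\
2 TeV & 0.041 & 24 ab & 1.74 & 9.9 ab\\
0.5 TeV & $3.3\times10^{-4}$ & 0.2 ab & 0.27 & 1.5 ab
\end{tabular}
\end{center}
For $M=0.5$ TeV the two-body rate is reduced by a factor of about 3000, and the guaranteed inclusive rate by only about 10. The full bound (\ref{mainZ}) is larger, since it also contains the collinear logarithms of initial state radiation.

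The first term in the bracket of (\ref{example}), about 65 percent of the total, comes from the neutrino exchange channels (\ref{charged}). This exchange is not among the diagrams listed for $Z_L$ production in ref.\cite{Renard}.

\section{CONCLUSIONS AND FURTHER DEVELOPMENTS}

We have determined what the two-body form factors of a Higgs doublet, together with Lorentz and gauge invariance, imply for inclusive $Z_L$, $H$ and $W_L$ production at a given energy and angle. The result is the pair of lower bounds (\ref{mainZ}) and (\ref{mainW}), with the elementary kernels (\ref{K}). They need neither a model of the three-body vertices nor an expansion in $s/M^2$. They also show that a falling form factor does not change the $1/s$ scaling of the guaranteed rate. Within the stated accuracy, a distribution below them would exclude the combination of assumptions (A) and (B), rather than a particular composite model.

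The bounds are of lowest order in the gauge couplings, so electroweak logarithms should be included before a comparison with multi-TeV data \cite{rad}. The mass-singular regions which we have left out can only add to the rates. Optimality holds for each beam helicity and each point $(x,\theta)$ separately, within the class of amplitudes defined in Section 4. Integration over an angular bin, analyticity, unitarity or a further symmetry of the Higgs sector could raise the bounds.

Eq.(\ref{master}) holds for any pair of light elementary fermions. With quark generators it applies to the electroweak $q\bar q$ subprocesses at hadron colliders. It does not cover $\gamma\gamma$ collisions, where the unknown terms are not confined to three harmonics.

\begin{thebibliography}{99}

\bibitem{Hcomp} D.B. Kaplan and H. Georgi, Phys. Lett. {\bf B136}, 183 (1984); G. Panico and A. Wulzer, arXiv:1506.01961.

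\bibitem{ET} J.M. Cornwall, D.N. Levin and G. Tiktopoulos, Phys. Rev. {\bf D10}, 1145 (1974); M.S. Chanowitz and M.K. Gaillard, Nucl. Phys. {\bf B261}, 379 (1985).

\bibitem{Renard} F.M. Renard, arXiv:1701.04571.

\bibitem{FF} G. Isidori and M. Trott, arXiv:1307.4051; A. Banerjee, S. Dasgupta and T.S. Ray, arXiv:2105.01093; P. Bittar and G. Burdman, arXiv:2204.07094.

\bibitem{BFW} D. Buttazzo, R. Franceschini and A. Wulzer, arXiv:2012.11555.

\bibitem{rad} S. Chen, A. Glioti, R. Rattazzi, L. Ricci and A. Wulzer, arXiv:2202.10509; see also D. Buttazzo, K. Chaudhary, R. Franceschini and A. Korajac, arXiv:2610.18703.

\bibitem{res} D. Liu, L.-T. Wang and K.-P. Xie, arXiv:2312.09117; M. Cipressi, K. Langhoff and T. Opferkuch, arXiv:2603.18146; F. Acanfora, M.J. Baker, T. Martonhelyi and A. Thamm, arXiv:2605.13957.

\bibitem{splash} \emph{Multi-boson splashes at future colliders from electroweak compositeness}, arXiv:2506.19413.

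\bibitem{CE} M.J. Creutz and M.B. Einhorn, Phys. Rev. {\bf D1}, 2537 (1970).

\bibitem{HJGJ} A. Hoefer, S. Jadach, J. Gluza and F. Jegerlehner, arXiv:hep-ph/0302258.

\bibitem{TY} S.B. Treiman and C.N. Yang, Phys. Rev. Lett. {\bf 8}, 140 (1962).

\bibitem{Dixon} L.J. Dixon, arXiv:hep-ph/9601359.

\bibitem{iso} H.J. Lipkin and M. Peshkin, Phys. Rev. Lett. {\bf 28}, 862 (1972); C.H. Llewellyn Smith and A. Pais, Phys. Rev. Lett. {\bf 28}, 865 (1972).

\bibitem{CHT} J. Chen, T. Han and B. Tweedie, arXiv:1611.00788.

\end{thebibliography}

\end{document}
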